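\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Seiberg-Witten Monopoles on Orbifolds\\ and on Their Underlying Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A four-orbifold with cone singularities along a surface is shown to have the same Seiberg-Witten and Bauer-Furuta invariants as its underlying manifold. This gives a formula modulo $p$ for the invariants of $p$-fold cyclic branched covers. After dimensional reduction the method applies to every closed oriented three-orbifold. When $b_1\geq2$, the monopole partition function is the Turaev torsion of the underlying manifold, whether or not the singular set has vertices.
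\end{abstract}

\section{\small INTRODUCTION}

Gauge theory on a manifold with symmetry leads naturally to orbifolds, because the invariant fields are fields on the quotient. For the monopole equations \cite{W} this has been used to study finite group actions \cite{Ruan,Nak,Bar}, circle actions \cite{Bald} and Einstein metrics with edges \cite{LeB}. The resulting orbifold invariants are much less well understood than those of manifolds.

Zhang, Wang, Carey and McCarthy \cite{ZWCM} expressed the Seiberg-Witten invariants as correlation functions of a topological field theory. By dimensional reduction they obtained a three-manifold invariant $Z$, a signed count of monopoles. Meng and Taubes \cite{MT} and Turaev \cite{Tu} later identified $Z$ with a Reidemeister torsion, and Bauer and Furuta \cite{BF} refined the four-dimensional invariants to a stable cohomotopy class.

For orbifolds, the result closest to ours is due to Chen \cite{Chen}. He proved that a three-orbifold with $b_1\geq1$ whose singular set is a link has the same $Z$ as its underlying manifold. His proof uses gluing along a three-torus, which is not available for a general singular surface or for a singular graph with vertices. In four dimensions, Nakamura \cite{Nak} and Baraglia \cite{Bar} reduced the invariants of a manifold with a $\Z_p$-action, modulo $p$, to those of the quotient \emph{orbifold}. Comparisons with the quotient \emph{manifold} were made for certain double branched covers \cite{RW,Park,CH}, and Nakamura proposed the case of higher degree as a problem.

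The purpose of this paper is to remove codimension two singularities from the theory. Theorem \ref{four} does so for an embedded surface of any genus and self-intersection, with any cyclic isotropy and any $Spin^c$ structure. It holds for the Bauer-Furuta class, with no condition on Betti numbers. Corollary \ref{cover} deduces a formula for branched covers of every prime degree. Theorem \ref{three} extends Chen's theorem to all closed oriented three-orbifolds with $b_1\geq 1$.

The proof rounds off the cone and spreads out the flux of the connection at the same time. Both curvatures become large, but in the Weitzenb\"ock formula the first always dominates the second. We show that such a one-sided bound is enough to compare the monopole maps. Rounding cones is a familiar device, used for scalar curvature in \cite{LM}, and the index of Dirac operators on edge spaces is studied in \cite{AG}. At vertices we use slowly varying metrics in the manner of Gromov and Lawson \cite{GL}. Our rule for desingularizing $Spin^c$ structures extends Chen's. No functional integrals are used.

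\section{\small MONOPOLES ON FOUR-ORBIFOLDS}

\subsection{Monopole equations and invariants}\label{defs}

All orbifolds are closed, connected, oriented and effective. Bundles and Sobolev spaces are defined equivariantly in uniformizing charts, and elliptic theory holds as on manifolds \cite{Bald,LeB}. Let $\cX$ be a four-orbifold with a metric $g$, a $Spin^c$ structure $\fs$ with spinor bundles $S^\pm$, and a $Spin^c$ connection $A$. For an imaginary one-form $a$ and a section $M$ of $S^+$, the monopole equations are
\begin{equation}\label{sw}
d^+a=q(M)+\omega,\qquad D_{A+a}M=0 .
\end{equation}
Here $q(M)$ acts on $S^+$ as the trace-free part of $MM^*$. We have absorbed the curvature of $A$ into the perturbation $\omega$. On a fixed space this changes no invariant. It will be useful below, where that curvature is unbounded in $L^2$.

Choose maps $u_1,\dots,u_b:\cX\to U(1)$ representing a basis of the first integral cohomology of the underlying space, and closed three-forms $\gamma_j$ representing the dual basis. Put $A_\theta=A+\sum\theta_ju_j^{-1}du_j$ for $\theta\in\R^b$, and ${\rm per}(a)=(\int a\wedge\gamma_j)_j$. For $x=(a,M,f)$, with $f$ an imaginary constant, define
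\begin{align*}
Tx&=\big(d^*a+f,\ \sqrt2\,d^+a,\ D_{A_\theta}M,\ {\rm per}(a)\big),\\
Q(x)&=\big(0,\ -\sqrt2\,q(M),\ a\cdot M,\ 0\big).
\end{align*}
The lattice $\Z^b$ acts through the gauge transformations $u_j$. Thus $\mu=T+Q$ is a $U(1)$-equivariant map of Hilbert bundles over $P=\R^b/\Z^b$. This is the monopole map. Its stable class does not depend on the representatives $u_j,\gamma_j$.

We recall how that class is defined \cite{BF,Bauer}. As a map from $L^2_5$ to $L^2_4$, $\mu$ is a compact perturbation of the Fredholm family $T$, and its zero set is compact. One takes its equivariant Leray-Schauder class on any bounded invariant open neighbourhood of the zero set. This class has three standard properties.
\begin{itemize}
\item It is unchanged by shrinking the neighbourhood around the zero set.
\item It is unchanged by compact homotopies with no zeros on the boundary.
\item If the nonlinear term takes values in a finite rank subbundle $W$ transverse to $T$, the class is represented by the restricted map $T^{-1}W\to W$.
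\end{itemize}

On the fixed points of $U(1)$, every map considered below is a linear injection with cokernel $H^+$. Suppose $b^+\geq1$, and take a small generic $\omega$ with non-zero image in $H^+$. Its preimage, divided by $U(1)$, defines a homology class of $P\times\mathbb{CP}^\infty$, and our homotopies preserve this class. Its pairings with cohomology classes are the Seiberg-Witten invariants. They depend on a homology orientation and, when $b^+=1$, on a chamber, that is, a component of $H^+\setminus0$.

Finally, put $E=(i\Lambda^1\oplus S^+)\oplus(i\Lambda^0\oplus i\Lambda^+\oplus S^-)$. Let $\cD$ be the self-adjoint operator on $E$ formed from $(d^*,\sqrt2\,d^+,D_{A_\theta})$ and its adjoint. Then
\begin{equation}\label{weitz}
\cD^2=\nabla^*\nabla+\cR .
\end{equation}
On forms, $\cD^2$ is the Hodge Laplacian. There $\cR$ depends linearly on the curvature operator, and is non-negative when the curvature operator is \cite{GM}. On spinors, write $S=S_0\otimes L$ locally, with $S_0$ a spin bundle. Then $\cR=\frac14{\rm scal}+F_L\cdot$, which does not depend on $\theta$.

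\subsection{Desingularization}\label{desing}

Suppose that the singular set of $\cX$ is the disjoint union of a closed embedded surface $\Sigma$ and a finite set. Along a component of $\Sigma$ the local model is $\R^2\times\mathbb C/\Z_n$, where $n$ may depend on the component. A neighbourhood of this component is a bundle of cones. Let $r$ be the radial coordinate, and let $\varphi\in\R/2\pi\Z$ be $n$ times the angle in a uniformizing chart. Declaring $re^{i\varphi}$ to be a smooth fibre coordinate removes the singularity along $\Sigma$. We call the result $X$. It is a manifold if the finite set is empty, and otherwise it keeps those isolated singular points.

Let $\vartheta$ be a connection form on the normal circle bundle, locally the sum of $d\varphi$ and a form on $\Sigma$. Choose an orbifold metric which near $\Sigma$ is
\begin{equation}\label{ginfty}
g_\infty=g_\Sigma+dr^2+n^{-2}\sin^2r\ \vartheta^2 .
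\end{equation}
Choose a $Spin^c$ connection $A_\infty$ whose determinant connection near $\Sigma$ is pulled back from $\Sigma$.

Over a small disc in $\Sigma$, write $S=S_0\otimes L$ on the complement of $\Sigma$, where $S_0$ comes from the spin structure of a ball in $X$. In a suitable trivialization the connection on $L$ is
\begin{equation}\label{normal}
d+i(\kappa\vartheta+\beta),
\end{equation}
with $\beta$ pulled back from the disc and $\kappa$ a constant, determined modulo $1$.

Consider the limiting holonomy around small meridians. On $L$ it is $e^{-2\pi i\kappa}$. On $S_0$ it has eigenvalues $e^{\pm i\pi(1-1/n)}$, because rounding off the cone produces total curvature $2\pi(1-1/n)$. On $S$ it is the action of a generator of $\Z_n$, so its $n$th power is $1$. Hence $2n\kappa$ is an integer congruent to $n-1$ modulo $2$. There is therefore exactly one choice of $\kappa$ with
\begin{equation}\label{window}
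2|\kappa|\leq1-\frac1n .
\end{equation}

With this choice, two trivializations of the form (\ref{normal}) differ by a function on the disc. They therefore extend $L$ across $\Sigma$. We obtain a $Spin^c$ structure $|\fs|$ on $X$, the \emph{desingularization} of $\fs$. Reversing the normal orientation changes the signs of both $\kappa$ and $\vartheta$, so $\kappa\vartheta$ is globally defined, and $\kappa=0$ on a non-orientable component. The connections (\ref{smooth}) below show that in real cohomology
\begin{equation}\label{chern}
c_1(\fs)=c_1(|\fs|)+2\sum_{\Sigma'}\kappa(\Sigma')\,[\Sigma'],
\end{equation}
the sum being over the orientable components.

\begin{theorem}\label{four}
For every $Spin^c$ structure $\fs$ on $\cX$, the monopole maps of $(\cX,\fs)$ and $(X,|\fs|)$ are represented by the same equivariant map of finite rank bundles over $P$. In particular, their Dirac index bundles and their Bauer-Furuta classes agree. If $b^+\geq1$, all their Seiberg-Witten invariants agree, for the same homology orientation and the same chamber.
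\end{theorem}

\subsection{Smoothing the cone}\label{cone}

A \emph{tame smoothing} of $(g_\infty,A_\infty)$ is a sequence $(g_k,A_k)$ of smooth metrics and $Spin^c$ connections on $(X,|\fs|)$ with the following properties. Here and below $C$ denotes constants independent of $k$.
\begin{itemize}
\item[(S1)] $(g_k,A_k)=(g_\infty,A_\infty)$ outside neighbourhoods $O_k$ which shrink to $\Sigma$.
\item[(S2)] $C^{-1}g_\infty\leq g_k\leq Cg_\infty$ on the complement of $\Sigma$.
\item[(S3)] $\cR_k\geq-\Psi_k$ on $E$, where the function $\Psi_k\geq0$ satisfies
\[
\int\Psi_kv^2\leq\frac14\int|dv|^2+C\int v^2
\]
for all Lipschitz functions $v$, the norms and integrals being those of $g_k$.
\end{itemize}

\begin{proposition}\label{cont}
If a tame smoothing exists, then the conclusions of Theorem \ref{four} hold. This is also true when $\cX$ is the product of a circle and a three-orbifold, and $\Sigma$ is its whole singular set.
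\end{proposition}

We prove this in the next two subsections. First we construct a tame smoothing for a surface.

Let $\lambda$ be a smooth non-decreasing function on $[0,\infty)$, equal to $1/n$ near $0$ and to $1$ on $[1,\infty)$. For small $s>0$, put $\lambda_s(r)=\lambda(r/s)$ and
\[
h_s=\lambda_s^2\,dr^2+n^{-2}\sin^2r\ d\varphi^2 .
\]
This is a smooth metric on the disc. For $r\geq s$ it equals the orbifold metric $h_0=dr^2+n^{-2}\sin^2r\,d\varphi^2$. Its Gauss curvature is
\[
K_s=\lambda_s^{-2}+\lambda_s'\lambda_s^{-3}\cot r\ \geq\ 1 .
\]
Define
\[
I_s(r)=\frac1n\int_0^r(K_s-1)\,\lambda_s\sin r'\,dr',\qquad \chi_s(r)=\frac{I_s(r)}{I_s(s)} .
\]
The Gauss-Bonnet formula and $\lambda_s\leq1$ give
\[
I_s(s)\geq\Big(1-\frac{\cos s}{n}\Big)-\frac{1-\cos s}{n}=1-\frac1n .
\]
The function $\chi_s$ equals $1$ for $r\geq s$, and is a multiple of $1-\cos r$ near $r=0$. By (\ref{window}),
\begin{equation}\label{key}
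2\,|\kappa\,d\chi_s\wedge d\varphi|_{h_s}=\frac{2|\kappa|}{I_s(s)}\,(K_s-1)\leq K_s-1 .
\end{equation}
This is the inequality on which the paper rests.

Replace (\ref{ginfty}) and (\ref{normal}) by
\begin{equation}\label{smooth}
g_\Sigma+\lambda_s^2dr^2+n^{-2}\sin^2r\ \vartheta^2,\qquad d+i(\kappa\chi_s\vartheta+\beta).
\end{equation}
These are smooth on $X$, and satisfy (S1) and (S2) as $s\to0$.

To check (S3), take a local orthonormal coframe $e^1,e^2$ on $\Sigma$. Put $\varrho=n^{-1}\sin r$, $e^3=\lambda_sdr$ and $e^4=\varrho\vartheta$, and write $d\vartheta=\Omega\,e^1\wedge e^2$. The derivative of $\varrho$ with respect to radial arc length is $\dot\varrho=\cos r/(n\lambda_s)$, which lies in $[0,1]$. Up to signs, the non-zero Levi-Civita connection forms are
\[
\omega_{34}=\dot\varrho\,\vartheta,\quad \omega_{14}=\tfrac12\varrho\Omega e^2,\quad \omega_{24}=\tfrac12\varrho\Omega e^1,\quad \omega_{12}=\omega_\Sigma\pm\tfrac12\varrho\Omega e^4 .
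\]
Every term of their curvature is bounded independently of $s$, except $d\dot\varrho\wedge\vartheta=-K_s\,e^3\wedge e^4$. So, up to a bounded error, the curvature operator is $K_s$ times the projection onto $e^3\wedge e^4$. It follows that $\cR\geq-C$ on forms.

On spinors we have $\frac14{\rm scal}=\frac12K_s+O(1)$ and $F_L=i\kappa\,d\chi_s\wedge\vartheta+O(1)$. Hence (\ref{key}) gives $\cR\geq-C$ on both $S^+$ and $S^-$. Thus (S3) holds with $\Psi_k$ constant, and Theorem \ref{four} follows from Proposition \ref{cont}.

\subsection{Uniform estimates}

Fix a tame smoothing, and let $k=\infty$ refer to the orbifold. Then (S3) holds for $k=\infty$ too. We use two facts about $\Sigma$, valid in both cases of Proposition \ref{cont}.

First, in uniformizing charts $\Sigma$ is a finite union of submanifolds of codimension two. It is therefore removable for $L^2_1$. A logarithmic cut-off shows that smooth sections supported away from $\Sigma$ are dense in $L^2_1(\cX)$.

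Second, the $u_j$, the $\gamma_j$ and representatives of $H^2(X;\R)$ can be chosen smooth on both $\cX$ and $X$. One takes them to be pulled back, near $\Sigma$, by a retraction onto $\Sigma$. For a graph, the retraction should collapse a ball around each vertex. We use the same choices for all $k$.

Over $O_k$, identify each summand of $E$ for $g_k$ with the corresponding summand for $g_\infty$ by a measurable fibrewise isometry, complex linear on spinors. All sections then belong to one bundle. We write $\|\cdot\|_2$, $\|\cdot\|_4$ and so on for the Lebesgue norms defined by $g_\infty$. By (S2) these are uniformly equivalent to the norms defined by $g_k$.

We consider sequences $(k_\nu,\theta_\nu)$ such that $\theta_\nu\to\theta$ and either $k_\nu$ is constant or $k_\nu\to\infty$, the value $\infty$ being allowed. Every sequence with $\theta_\nu$ in a fundamental domain has such a subsequence. Operators applied to $x_\nu$ are those of $(k_\nu,\theta_\nu)$, and operators applied to a limit $x$ are those of the limiting parameters.

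\begin{lemma}\label{linear}
{\rm(a)} For all $k\leq\infty$ and all $L^2_1$ sections $x$ of $E$,
\[
\|x\|_4+\|\nabla x\|_2\leq C(\|\cD x\|_2+\|x\|_2).
\]
{\rm(b)} If $x_\nu$ and $\cD x_\nu$ are bounded in $L^2$, then a subsequence converges in $L^2$ and almost everywhere to some $x\in L^2_1$, and $\cD x_\nu\to\cD x$ weakly.

\noindent{\rm(c)} If in addition $\cD x_\nu$ converges in $L^2$, then $x_\nu\to x$ in $L^4$.
\end{lemma}

\begin{proof}
Equation (\ref{weitz}), condition (S3) and Kato's inequality bound $\|\nabla x\|_2$. The metrics $g_k$ with $k<\infty$ are uniformly equivalent to $g_1$. So Sobolev's inequality for $|x|$ holds with a uniform constant, which proves (a).

For constant $k_\nu$, parts (b) and (c) are standard, so let $k_\nu\to\infty$. Rellich's theorem applies on compact sets disjoint from $\Sigma$, and the $L^4$ bound prevents the $L^2$ norm from concentrating near $\Sigma$. The limit and its derivative are square integrable off $\Sigma$, so $x\in L^2_1(\cX)$. This proves (b).

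For (c), choose a smooth $\tilde x$ supported away from $\Sigma$ and within $\eta$ of $x$ in $L^2_1$. By (S1), part (a) applied to $x_\nu-\tilde x$ gives $\limsup\|x_\nu-\tilde x\|_4\leq C\eta$. Now let $\eta\to0$.
\end{proof}

The operator $T$ differs from part of $\cD$ by uniformly bounded terms of finite rank. So the lemma also holds for $T$, with $f$ regarded as a constant function. Fix $C_0$ and $C_1$, independent of $k$, such that
\begin{equation}\label{consts}
\|x\|_4\leq C_0(\|Tx\|_2+\|x\|_2),\qquad |Q(x)-Q(\tilde x)|\leq C_1(|M|+|\tilde x|)\,|x-\tilde x| .
\end{equation}
The second inequality is pointwise, and $M$ is the spinor component of $x$.

\begin{lemma}\label{reg}
Fix $k$. If $x\in L^2_1$ solves $Tx+tQ(x)=y$, with $0\leq t\leq1$ and $y$ smooth, then $x$ is smooth. A set of such solutions is bounded in $C^\infty$ if it is precompact in $L^4$ and the corresponding $y$ are bounded in $C^\infty$.
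\end{lemma}

\begin{proof}
Write $Q(x)=\Theta(M)(a,M)$, with $\Theta$ real bilinear. Split $M=M'+M''$, with $M'$ bounded and $M''$ small in $L^4$. On a precompact subset of $L^4$ this can be done with uniform bounds.

On the complexification of the real bundle $E$, the operator $\cD+i$ is invertible both as a map $L^2_1\to L^2$ and as a map $L^3_1\to L^3$. Multiplication by $\Theta(M'')$ has norm at most a constant times $\|M''\|_4$ in both cases. So $\cD+i+t\Theta(M'')$ is also invertible in both cases. By the equation, it sends $(a,M)$ to a section bounded in $L^3$. Hence $x$ is bounded in $L^3_1\subset L^{12}$. Then $Q(x)\in L^6$ and $x\in L^6_1\subset C^0$, and the usual bootstrap applies.
\end{proof}

\begin{lemma}\label{apriori}
The zeros of $\mu_k$ satisfy $\|M\|_6+\|x\|_4\leq C$, for all $k\leq\infty$.
\end{lemma}

\begin{proof}
Zeros are smooth by Lemma \ref{reg}. For $v=|M|^2$, the Weitzenb\"ock formula for $D_{A_\theta+a}$ and the equation $d^+a=q(M)$ give
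\[
\tfrac12\,d^*dv+\tfrac12v^2\leq\Psi_kv .
\]
Multiply by $v$, integrate, and use (S3). The result is $\int v^3\leq C\int v^2$, which bounds $\|M\|_6$. It follows that $T(a,0,f)$ is bounded in $L^2$.

It remains to show that $\|(a,0,f)\|_4\leq C\|T(a,0,f)\|_2$. If this failed, Lemma \ref{linear}(c) would give a non-zero pair $(a,f)$ in the kernel of some $T_k$, with $k\leq\infty$. But for such a pair $f=0$, and $a$ is harmonic with ${\rm per}(a)=0$, so $a=0$.
\end{proof}

The quadratic map $Q:L^2_1\to L^2$ is not compact in four dimensions. We compensate by working in a region where the spinor cannot concentrate. Put $\delta=(2C_0C_1)^{-1}$, and define
\[
\Phi(x)=\max\Big\{\frac{\|x\|_4}{R},\ \frac{\|(|M|-N)_+\|_4}{\delta}\Big\},\qquad U=\{\Phi<1\}.
\]
Since $\|(|M|-N)_+\|_4^4\leq N^{-2}\|M\|_6^6$, Lemma \ref{apriori} lets us fix $R$ and $N$ so that $U$ contains the zeros of every $\mu_k$. The set $U$ is open in $L^4$, invariant and fibrewise convex. Its boundary is $\{\Phi=1\}$.

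\begin{lemma}\label{compact}
Let $\Pi_\nu$ be self-adjoint operators of norm at most one on the $L^2$ target space, converging strongly to $\Pi$. Suppose that $x_\nu\in\overline U\cap L^2_1$ and $Tx_\nu+\Pi_\nu Q(x_\nu)=0$. Then a subsequence converges in $L^4$ to an $L^2_1$ solution of $Tx+\Pi Q(x)=0$.
\end{lemma}

\begin{proof}
The sections $Q(x_\nu)$ are bounded in $L^2$, so Lemma \ref{linear}(b) provides a limit $x$. By almost everywhere convergence, $Q(x_\nu)\to Q(x)$ weakly. Hence $x$ solves the limiting equation.

Choose a smooth $\tilde x$ within $\eta$ of $x$ in $L^2_1$, supported away from $\Sigma$ if $k_\nu\to\infty$. For $w_\nu=x_\nu-\tilde x$ we have
\[
Tw_\nu=-\Pi_\nu\big(Q(x_\nu)-Q(\tilde x)\big)-\big(T\tilde x+\Pi_\nu Q(\tilde x)\big).
\]
The last bracket converges in $L^2$ to a section of norm $O(\eta)$. By (\ref{consts}) and the definition of $U$,
\[
\|Q(x_\nu)-Q(\tilde x)\|_2\leq C_1\big(\delta\|w_\nu\|_4+N\|w_\nu\|_2+\big\||\tilde x|\,|w_\nu|\big\|_2\big).
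\]
Now $w_\nu\to x-\tilde x$ in $L^2$, and $\tilde x$ is bounded. So the last term tends to $\||\tilde x||x-\tilde x|\|_2\leq\|\tilde x\|_4\|x-\tilde x\|_4=O(\eta)$, and the middle term also has limit $O(\eta)$. The first inequality in (\ref{consts}) now gives
\[
\limsup\|w_\nu\|_4\leq\tfrac12\limsup\|w_\nu\|_4+O(\eta).
\]
Since $\eta$ is arbitrary, $x_\nu\to x$ in $L^4$.
\end{proof}

\subsection{Comparison of the invariants}

We now prove Proposition \ref{cont}. Choose invariant finite rank subbundles $W_\ell$ of the $L^2$ target bundle over $P$ such that:
\begin{itemize}
\item $W_\ell$ contains the summand $i\R^b$;
\item $W_\ell$ consists of smooth sections supported in a compact set disjoint from $\Sigma$;
\item the orthogonal projections $\Pi_\ell$ tend strongly to $1$, uniformly over $P$.
\end{itemize}
To obtain them, trivialize the Hilbert bundle by Kuiper's theorem and approximate the first $\ell$ vectors of a frame, using a partition of unity on $P$. Once $O_k$ misses the support of $W_\ell$, the projection $\Pi_\ell$ is orthogonal for $g_k$ as well.

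\medskip\noindent{\it Step 1: one subbundle works for all large $k$.}
We claim that there are $\ell$ and $k_0$ such that, for $k_0\leq k\leq\infty$:
\begin{itemize}
\item[(i)] $T_k+(t+(1-t)\Pi_\ell)Q$ has no zero on $\partial U$, for $0\leq t\leq1$;
\item[(ii)] $\|y\|\leq\|T_k^*y\|$ in $L^2(g_k)$, for all $y\in L^2_1$ orthogonal to $W_\ell$.
\end{itemize}
Otherwise one of these fails along a sequence $\ell\to\infty$, with $k_\ell\to\infty$ so fast that $O_{k_\ell}$ misses the support of $W_\ell$. If (i) fails, Lemma \ref{compact} gives a zero of $\mu_\infty$ on $\partial U$, contrary to the choice of $U$. If (ii) fails, we obtain unit vectors $y_\ell\perp W_\ell$ with $T^*y_\ell$ bounded. They have no component in $i\R^b$, so $\cD y_\ell$ is bounded, and a subsequence converges in $L^2$ by Lemma \ref{linear}(b). But $y_\ell\to0$ weakly, a contradiction.

Fix this $\ell$, and write $W=W_\ell$ and $\Pi=\Pi_\ell$. By (ii) and duality, $(1-\Pi)T_k$ maps onto $W^\perp$, with a right inverse bounded in $L^2$ uniformly in $k$. In particular, $V_k=T_k^{-1}W$ is a finite rank bundle of smooth sections.

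\medskip\noindent{\it Step 2: reduction to finite dimensions.}
Fix $k$ with $k_0\leq k\leq\infty$. The zeros in $\overline U$ of the homotopy in (i) form a compact subset of $L^4$, by Lemma \ref{compact}. They solve $Tx+tQ(x)=-(1-t)\Pi Q(x)$, whose right side is bounded in $C^\infty$. By Lemma \ref{reg} they are bounded in $L^2_5$. So the homotopy has no zeros on the boundary of the intersection of $U$ with a large ball in $L^2_5$. By Section \ref{defs}, the class of $\mu_k$ is represented by
\[
\mu_k^W=T_k+\Pi Q:V_k\longrightarrow W
\]
on the neighbourhood $U\cap V_k$.

\medskip\noindent{\it Step 3: convergence of $V_k$.}
Let $k_\nu\to\infty$, and let $v_\nu\in V_{k_\nu}$ be bounded in $L^2$. On $W$ the operator $T^*$ is bounded independently of $k$, so
\[
\|Tv_\nu\|^2=\langle v_\nu,T^*Tv_\nu\rangle\leq C\|Tv_\nu\| .
\]
Thus $Tv_\nu$ is bounded in the finite rank bundle $W$. By Lemma \ref{linear}(c), a subsequence of $v_\nu$ converges in $L^4$ to some $v\in V_\infty$, with $Tv_\nu\to Tv$.

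Conversely, let $v\in V_\infty$. Choose a smooth $\tilde v$ supported away from $\Sigma$ and within $\eta$ of $v$ in $L^2_1$. For large $\nu$, the section $(1-\Pi)T_{k_\nu}\tilde v$ has norm $O(\eta)$. By Step 1 it equals $(1-\Pi)T_{k_\nu}z_\nu$, with $\|z_\nu\|_2=O(\eta)$. Then $\tilde v-z_\nu$ lies in $V_{k_\nu}$, at $L^2$ distance $O(\eta)$ from $v$.

Let $J_k:V_\infty\to V_k$ be the $L^2$ orthogonal projection, which is equivariant. For large $k$, the converse statement shows that $J_k$ is injective. The first statement shows that it is surjective, since unit vectors of $V_k$ orthogonal to $V_\infty$ would have a unit limit in $V_\infty$ orthogonal to $V_\infty$. Together they give
\[
J_kv\to v\ \text{ in }L^4,\qquad T_kJ_kv\to T_\infty v ,
\]
uniformly on bounded subsets of $V_\infty$.

\medskip\noindent{\it Step 4: conclusion.}
It follows that $\mu_k^WJ_k\to\mu_\infty^W$ and $\Phi J_k\to\Phi$, uniformly on bounded subsets of $V_\infty$. By (i), there is $\epsilon>0$ such that $\mu^W_\infty$ has no zero on the compact set $\{|\Phi-1|\leq\epsilon\}\subset V_\infty$. For large $k$, the linear homotopy from $\mu_\infty^W$ to $\mu_k^WJ_k$ has no zero there either. Moreover, $U\cap V_\infty$ and $J_k^{-1}(U\cap V_k)$ differ only inside that set. So the two maps represent the same class.

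On the fixed points of $U(1)$, this homotopy consists of linear injections close to $T_\infty$. The cokernel of $T_k$ is identified with the space of $g_k$-self-dual harmonic forms by orthogonal projection. These spaces all have dimension $b^+(X)$, and by Lemma \ref{linear}(b) they converge in $L^2$ to the space for $g_\infty$. Pairing with closed forms that are smooth on both $X$ and $\cX$ shows that they also converge in $H^2(X;\R)$. Hence homology orientations and chambers correspond. This proves Proposition \ref{cont} and Theorem \ref{four}. \qed

\subsection{Branched covers}

Let $\Z_p$, with $p$ prime, act smoothly on a closed connected oriented four-manifold $\tilde X$, with fixed set a non-empty surface. Then $\tilde X$ is a cyclic branched cover of the quotient manifold $X$. Assume that $b_1(\tilde X)=0$ and $b^+(X)\geq2$.

Let $\tilde\fs$ be a $Spin^c$ structure whose isomorphism class is invariant, with moduli space of virtual dimension $2m\geq0$. The action lifts to $\tilde\fs$ in $p$ ways. Fix one lift, and let the $j$th lift be the one whose invariant spinors have weight $j$ for the fixed lift. Each lift defines a $Spin^c$ structure on the quotient orbifold. Let $\fs_j$ be its desingularization on $X$, whose real Chern class is given by (\ref{chern}). Put
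\[
d_j=\frac{c_1(\fs_j)^2-\sigma(X)}8,\qquad \delta_j=d_j-\frac{b^+(X)+1}2 .
\]
Let $c_j$ be the coefficient of $y^{\delta_j}$ in
\begin{equation}\label{series}
(y-j)^m\prod_{j'\neq j}(y+j'-j)^{-d_{j'}}\ \in\ \mathbb F_p[[y]],
\end{equation}
with $c_j=0$ unless $\delta_j$ is a non-negative integer.

\begin{corollary}\label{cover}
There is a unit $e\in\mathbb F_p$ such that
\[
SW(\tilde X,\tilde\fs)\equiv e\sum_{j=0}^{p-1}c_j\,SW(X,\fs_j)\pmod p .
\]
Up to sign, $e$ is the product of the non-zero weights of $\Z_p$ on $H^+(\tilde X)$.
\end{corollary}

\begin{proof}
Baraglia's localisation formula for $\Z_p$-actions \cite[Sections 1 and 6.6]{Bar}, taken in cohomological degree zero, is this congruence with two changes. In place of $SW(X,\fs_j)$ it has the invariant of the quotient orbifold for the $j$th lift. In place of $d_j$ it has the multiplicity of the weight $j$ in the equivariant Dirac index, which is the index of the orbifold Dirac operator for that lift. (When all $\delta_j\leq0$, $m=0$ and $p$ is odd, the formula is Nakamura's \cite{Nak}.) Theorem \ref{four} identifies both quantities with those of $(X,\fs_j)$.
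\end{proof}

For example, suppose that $\tilde X$ has a symplectic form whose canonical $Spin^c$ structure is invariant. The form itself need not be invariant. Then $SW(\tilde X,\tilde\fs)=\pm1$ for that structure \cite{Ta}, so $X$ has a non-zero Seiberg-Witten invariant. In particular, $X$ has no metric of positive scalar curvature, and is not a connected sum of two manifolds with $b^+>0$.

If $p$ is odd and $\tilde X$ is a simply connected minimal surface of general type, the invariance is automatic. Indeed, the only basic classes are $\pm K$ \cite{W}, and a diffeomorphism of odd order cannot exchange them. The conclusion then holds for every smooth action with fixed set a surface and $b^+(X)\geq2$.

\section{\small DIMENSIONAL REDUCTION}

\subsection{Three-dimensional theory}

Let $\cY$ be any closed oriented three-orbifold. Its underlying space is a three-manifold $Y$. Its singular set $\Gamma$ is a union of circles and trivalent graphs. The isotropy is cyclic along edges and circles, and is dihedral, tetrahedral, octahedral or icosahedral at vertices.

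The monopole equations on $\cY$ are the circle-invariant form of (\ref{sw}) on $S^1\times\cY$, perturbed by a closed two-form. For $b_1(Y)\geq1$, let $Z(\cY,\fs)$ be the signed count of their solutions for a generic perturbation. On a manifold this is the partition function of \cite{ZWCM}. When $b_1=1$ it depends on a chamber, that is, on an orientation of $H^1(Y;\R)$. As on manifolds,
\begin{equation}\label{reduce}
Z(\cY,\fs)=SW(S^1\times\cY,\fs);
\end{equation}
see \cite{Bald,Chen}. Indeed, the energy identity makes every solution on $S^1\times\cY$ circle-invariant up to gauge. The non-zero Fourier modes of the linearized operator are invertible and complex linear, so they do not affect signs. Neither argument depends on the shape of $\Gamma$.

The rule (\ref{window}) extends $\fs$ from $Y\setminus\Gamma$ across the edges and circles. We shall see that it then extends, necessarily uniquely, across the vertices. Call the result $|\fs|$.

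\begin{theorem}\label{three}
For every $\cY$ and $\fs$, the conclusions of Theorem \ref{four} hold for $(S^1\times\cY,\fs)$ and $(S^1\times Y,|\fs|)$. If $b_1(Y)\geq1$, then
\[
Z(\cY,\fs)=Z(Y,|\fs|)
\]
for the same homology orientation and chamber. If $b_1(Y)\geq2$, this number equals, up to sign, the value of Turaev's torsion function of $Y$ at $|\fs|$.
\end{theorem}

The last assertion follows from the preceding one by the theorem of Meng, Taubes and Turaev \cite{MT,Tu}, which is that assertion for manifolds. By (\ref{reduce}) and Proposition \ref{cont}, it remains to construct a tame smoothing. We do this on $Y$ and take the product with the circle.

\subsection{Smoothing the vertices}

Choose the orbifold metric as follows. Near a vertex with group $G$ it is the flat cone $dt^2+t^2h$, where $h$ is the round metric on $S^2/G$. Near each of the three cone points, $h$ has the form $h_0$ of Section \ref{cone}. On a tube around an edge the metric is $dt^2+w(t)^2h_0$, where $w$ is positive and equals the distance to the vertex near each end. Around a singular circle we take $w$ constant. A neighbourhood of $\Gamma$ has no real second cohomology, so we may take the determinant connection to be flat there.

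\medskip\noindent{\it The edges.}
Along all edges and circles, replace $h_0$ by $h_s$ and add $i\kappa(\chi_s-1)d\varphi$ to the connection on $L$. The result is smooth away from the vertices. The curvature operator of $dt^2+w^2h_s$ has the eigenvalue
\[
\frac{K_s-1}{w^2}+\frac{1-w'^2}{w^2}
\]
on the transverse plane, and $-w''/w$ on the radial planes. The terms $(1-w'^2)/w^2$ and $w''/w$ vanish near the vertices, so they are bounded. By (\ref{key}), $2|F_L|\leq(K_s-1)/w^2$. Hence $\cR\geq-C$, independently of $s$.

\medskip\noindent{\it The link of a vertex.}
Near a vertex, write $S=S_0\otimes L$, using the spin structure of a ball in $Y$. We now have a cone over a smooth sphere. This sphere carries a metric, again called $h_s$, and a connection $B_s$ on $L$, which satisfy
\begin{equation}\label{good}
2|F_B|\leq K-1 .
\end{equation}
Integrating gives
\[
4\pi\,|\deg L|\leq4\pi-{\rm Area}(h_s)<4\pi .
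\]
So $L$ is trivial on the sphere, and $|\fs|$ extends across the vertex, as claimed.

Fix a small $s_0$. For $s<s_0$ we join $(h_s,B_s)$ to a unit round metric $h_*$ with the trivial connection, through pairs satisfying (\ref{good}), in three stages.
\begin{enumerate}
\item Increase the parameter from $s$ to $s_0$.
\item In a trivialization of $L$, scale the connection form linearly to zero.
\item By uniformization, write $h_{s_0}=e^{2u}h_*$. For $0\leq c\leq1$ the metric $e^{2cu}h_*$ has curvature $e^{-2cu}(1-c+c\,e^{2u}K_{s_0})>0$. Shrink $h_{s_0}$ by a small constant factor, follow this conformal path at that scale, and expand back to $h_*$. If the factor is small enough, $K\geq1$ throughout.
\end{enumerate}
After reversal and reparametrization, this is a smooth path $(h(\sigma),B(\sigma))$ from $(h_*,d)$ at $\sigma=0$ to $(h_s,B_s)$ at $\sigma=1$. Its metrics are equivalent to $h$, with a constant independent of $s$. In the first stage this holds because $1/n\leq\lambda\leq1$, and the other two stages do not depend on $s$.

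\medskip\noindent{\it Filling in the vertex.}
Given $\epsilon>0$, choose a smooth function $\sigma(t)$ with values in $[0,1]$, equal to $0$ near $t=0$ and to $1$ for $t\geq s$, such that
\[
|t\sigma'|+|t^2\sigma''|\leq\epsilon .
\]
This is possible if the transition occupies a long enough interval in $\log t$. Near the vertex, use the metric $dt^2+t^2h(\sigma(t))$ and the connection $B(\sigma(t))$, with no $dt$ component. For small $t$ this is a Euclidean ball with a trivial connection. So the data are smooth on $Y$, and they satisfy (S1) and (S2) as $s\to0$.

If $\sigma$ is held constant, the curvature operator of the cone is $(K-1)/t^2$ on the tangential plane and zero on the radial planes. Then (\ref{good}) gives $\cR\geq0$ on forms and on spinors. The variation of $\sigma$ adds terms to the curvatures of the metric and connection. Each is $t^{-2}$ times a tensor determined by the path, multiplied by $t\sigma'$, $(t\sigma')^2$ or $t^2\sigma''$. For $\epsilon\leq1$ these terms are bounded by $C(s)\epsilon\,t^{-2}$. Choosing $\epsilon\leq s/C(s)$, we obtain
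\[
\cR\geq-C-Cs\,t^{-2},
\]
where the last term is present only near the vertices.

Hardy's inequality in $\R^3$, together with (S2), gives
\[
\int t^{-2}v^2\leq C\int(|dv|^2+v^2),
\]
where the left side is taken over the vertex balls and $C$ is independent of $s$. Integrating over the circle gives the same inequality on $S^1\times Y$. So (S3) holds for small $s$, and Theorem \ref{three} is proved. \qed

\subsection{Geometrical interpretation}

In \cite{ZWCM} the partition function is interpreted as an Euler number of the space of gauge orbits, computed from the zeros of the monopole vector field. Theorem \ref{three} evaluates the corresponding numbers for fields invariant under any finite group of symmetries.

Let a finite group $G$ act effectively on a closed connected oriented three-manifold $\tilde Y$, preserving orientation, with $\dim H^1(\tilde Y;\R)^G\geq2$. A lift of the action to a $Spin^c$ structure is the same thing as a $Spin^c$ structure $\fs$ on the orbifold $\tilde Y/G$. For a generic invariant perturbation, count the invariant monopoles modulo invariant gauge transformations, with signs given by the invariant part of the Hessian. By Theorem \ref{three}, this count is, up to sign, the Turaev torsion of the quotient manifold at $|\fs|$. Chen's theorem gives this when all point stabilizers are cyclic, and that restriction is now removed.

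Two cases remain outside these results. We have not constructed tame smoothings for four-orbifolds whose singular surfaces cross or branch, apart from the products $S^1\times\cY$. We also make no claim about Floer homology, or about the corrected monopole count when $b_1(Y)=0$.

\end{document}
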